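\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Orbit-preserving antiholomorphic involutions of complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a compact Lie group $K$ act holomorphically on an irreducible reduced complex space $X$.
For $X$ holomorphically separable, we prove that $\mathcal O(X)$ is multiplicity free if and only if
some antiholomorphic involution preserves every $K$-orbit. The space need not be Stein, smooth or normal.
We then drop separability. Let $K$ be connected and let $X$ be normal, with algebraic generic isotropy algebra.
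An orbit-preserving involution equivariant under a Weyl involution exists if and only if $X$ is spherical,
all isotropy algebras are algebraic, and the holonomy of a certain flat torus bundle is $2$-torsion.
A three-sheeted covering of a Reinhardt domain shows that separability cannot be weakened to spreadability in the first result.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compact Lie group $K$ acting by holomorphic transformations on an irreducible reduced complex space $X$.
The $K$-module $\mathcal O(X)$ is {\it multiplicity free} when no irreducible module appears in it twice.
J.~Faraut and E.~G.~F.~Thomas \cite{FT} showed that this property follows from the condition

\medskip\noindent
(FT) some antiholomorphic involution $\mu$ of $X$ maps each $K$-orbit onto itself.

\medskip\noindent
This paper is about the converse. Suppose for the moment that $K$ is connected. Let $G$ be its complexification and
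$\theta$ a {\it Weyl involution} of $K$, i.e., an involutive automorphism inverting a maximal torus.
We call an antiholomorphic involution $\mu$ {\it admissible} if it preserves every orbit and
$\mu(kx)=\theta(k)\mu(x)$ for all $k\in K$, $x\in X$. Following \cite{AH}, we call $X$ {\it spherical}
if it is normal and a Borel subalgebra of $\mf g$ spans the tangent space at some point.

D.~Akhiezer and A.~P\"uttmann \cite{AP} proved that, for $X$ holomorphically separable and $\mathcal O(X)$ multiplicity free,
a $\theta$-equivariant antiholomorphic involution is admissible if it exists. They constructed one on
affine spherical homogeneous spaces, and Akhiezer \cite{A} did so on all spherical Stein manifolds.
In the algebraic category, equivariant real structures were obtained by Akhiezer and S.~Cupit-Foutou \cite{AC}
for self-normalizing spherical subgroups, and by M.~Borovoi and G.~Gagliardi \cite{BG} for general spherical varieties.
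Y.~Tanaka \cite{Ta} proved that $K$ acts on a spherical variety strongly visibly in the sense of T.~Kobayashi \cite{Ko},
which yields an orbit-preserving antiholomorphic map on an invariant open subset.
All these constructions take place on algebraic varieties or on domains in them.

We prove that {\it for every holomorphically separable $X$ and every compact Lie group $K$, the module $\mathcal O(X)$
is multiplicity free if and only if {\rm (FT)} holds}, see Theorem \ref{thm:sep}.
For connected $K$ the involution can be chosen admissible, with a fixed point on every orbit.

One might hope that every spherical space satisfies (FT). This is false, and Theorem \ref{thm:normal}
identifies the obstructions. Let $\mf g_x\subset\mf g$ be the subalgebra of vector fields vanishing at $x$.
Assume that $X$ is normal and that $\mf g_x$ is algebraic for generic $x$. If $X$ is spherical, then the space
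of generic $K$-orbits carries a flat principal torus bundle. We show that {\it an admissible involution exists if and only if
$X$ is spherical, all $\mf g_x$ are algebraic, and the holonomy of this bundle is $2$-torsion}.
No holomorphic functions are needed here, and $X$ need not embed in a $G$-variety even near one orbit.
For instance, the theorem applies to Rossi's double covering of the complement of the real sphere in the affine quadric surface.
It does not cover spaces whose generic isotropy algebra is non-algebraic.

As in \cite{A,AC,BG}, we work with the split real form of $G$. As in \cite{AC,BG}, the main algebraic input is I.~Losev's
uniqueness theorem \cite{Lo}. We first define the involution on the generic orbits, using the cross-section of a moment map.
The main step is to extend it to all of $X$, which we do by means of local algebraic models on which only a Borel subgroup acts.
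In the last section we show by examples that the hypotheses are needed. In particular, (FT) can fail on a
multiplicity free finite covering of a Reinhardt domain, see Proposition \ref{example}.

\section{Spherical homogeneous spaces}

Unless stated otherwise, $K$ is connected. Fix a maximal torus $T_c\subset K$ inverted by $\theta$, its complexification $T$,
and a Borel subgroup $B\supset T$. Extend $\theta$ holomorphically to $G$ and put $\sigma=\theta\tau$, where $\tau$ is the
Cartan involution fixing $K$. Then $\sigma$ is antiholomorphic and $\chi(\sigma(t))=\overline{\chi(t)}$ for all characters $\chi$ of $T$.
For a parabolic subgroup $P\supset B$ we write $P=LP_u$, with Levi subgroup $L\supset T$, and put $K_L=K\cap L$.
All these groups are $\sigma$-stable, and $\theta$ induces the inversion on $K_L/[K_L,K_L]$.
For a simple root $\alpha$, let $P_\alpha$ be the corresponding minimal parabolic subgroup.

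A subalgebra of $\mf g$ is {\it algebraic} if it is the Lie algebra of an algebraic subgroup, and {\it spherical} if, together with some Borel subalgebra, it spans $\mf g$.
Let $O$ be a spherical homogeneous space of $G$, let $O^B$ be its open $B$-orbit, and let $P$ be the stabilizer of $O^B$.
The {\it colors} of $O$ are its $B$-stable prime divisors. We use the following known facts; \cite{Ti} is a general reference.

\begin{itemize}
\item[(S1)] There is an algebraic group $L_0$ with $[L,L]\subset L_0\subset L$ such that the groups $P_y$, $y\in O^B$,
are the $P$-conjugates of $L_0$ \cite{BLV}. We put $M=K\cap L_0$, so that $L_0=M^{\C}$.

\item[(S2)] Let $H$ be a connected spherical subgroup and $N=N_G(\mf h)$. Then $N/H$ is diagonalizable \cite{BP}.
It preserves the open $B$-orbit of $G/H$, so $G/H$ and $G/N$ have the same $P$.
The spherical roots of $G/N$ form a basis of its weight lattice, see \cite{Kn} and \cite[\S1]{Lo}.

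\item[(S3)] Suppose that $y\in O^B$ and that $\mf g_y\cap\mf p_\alpha$ induces a Cartan subalgebra of the automorphism group of
$P_\alpha/B\cong\mathbb P_1$. Then either $2\alpha$ is a spherical root, or $\alpha$ is a spherical root and
$P_\alpha y$ contains two $B$-orbits of codimension one, see \cite{Lu} and \cite[\S30.10]{Ti}.

\item[(S4)] Suppose that two spherical homogeneous spaces have the same weight lattice and valuation cone. Then every bijection between their
colors which preserves the stabilizers in $G$ and the functionals on the weight lattice is induced by a $G$-isomorphism.
This is Losev's theorem \cite{Lo}, in the form given in \cite[\S6 and Appendix B]{Bo}.

\item[(S5)] Every limit, in the Grassmannian, of conjugates of an algebraic spherical subalgebra is algebraic and spherical, see
\cite{Br2} and \cite[\S30]{Ti}.
\end{itemize}

We recall a standard construction behind (S1). Let $\lambda$ be the trace of $\mf p$ on $\mf p_u$, extended by zero to the opposite
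nilradical $\mf p_u^-$. Let $\mf h=\mf g_y$ with $y\in O^B$. By (S1), the trace of $\mf h$ on $\mf g/\mf h$ agrees with $\lambda$ on
$\mf p\cap\mf h$. Hence there is a unique form $c(\mf h)\in\mf g^*$ equal to this trace on $\mf h$ and to $\lambda$ on $\mf p$.
The map $c$ is $P$-equivariant, with values in the affine space $\lambda+\mf p^\perp$, on which $P_u$ acts simply transitively.
Since the stabilizer of $\lambda$ is $L$, the equality $c(\mf g_y)=\lambda$ implies $P_y=L_0$.
The construction commutes with $\sigma$. Moreover, $c(\mf h)$ is determined by its restrictions to $\mf h$ and $\mf b$. Therefore
$c$ extends regularly to all limits $\mf w$ of conjugates of $\mf h$ which satisfy $\mf w+\mf b=\mf g$.

\begin{lem}\label{slice}
Every $K$-orbit in $O$ contains a point $y\in O^B$ with $P_y=L_0$.
\end{lem}
\begin{proof}
Let $\mf a$ be a complement to $\mf l_0$ in $\mf l$, contained in the center of $\mf l$. The wedge product of the vector fields from a basis of
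$\mf p_u\oplus\mf a$ is a section $s$ of the anticanonical bundle which is nonzero exactly on $O^B$. For $y\in O^B$ and $\xi\in\mf g$ we have
$(\xi s)(y)=c(\mf g_y)(\xi)\,s(y)$, as one checks separately on $\mf p$ and on $\mf g_y$.
Since $K$ is Zariski dense in $G$, every $K$-orbit meets $O^B$. Let $y$ be a point of the given orbit where a $K$-invariant norm of $s$ is maximal.
Then $\operatorname{Re}c(\mf g_y)$ vanishes on $\mf k$. As $c(\mf g_y)$ vanishes on $\mf p_u$, it also vanishes on
$\tau(\mf p_u)=\mf p_u^-$. Thus $c(\mf g_y)=\lambda$.
\end{proof}

Now suppose that $O\subset\mathbb P(W)$, where $W$ is a $G$-module with a $K$-invariant Hermitian product. The moment map is given by
$\Phi([v])(\xi)=-(\xi v,v)/(v,v)$. Choose homogeneous $B$-eigenvectors $s_1,\dots,s_m$ generating the algebra of $B_u$-invariants
in the homogeneous coordinate ring of $\overline O$. Let $s_i$ have degree $n_i$ and weight $n_i\xi_i$.
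Denote by $\Delta$ the convex hull of the $\xi_i$ and by $\Delta^\circ$ its relative interior.
By the theorems of Mumford and Kempf--Ness, $\Delta$ is the set of dominant values of $\Phi$ on $\overline O$, and the fiber over a rational
$\xi\in\Delta$ is a single $K_\xi$-orbit, see \cite{Br1}. Put
$$C=O^B\cap\Phi^{-1}(\Delta^\circ).$$

We call a closed set {\it thin} if its complement is dense and meets every connected open set in a connected set.
This is a local property, and it is inherited by preimages under submersions. Nowhere dense analytic subsets of normal spaces are thin.

\begin{lem}\label{cross}
The set $C$ is a connected manifold, and $K_y=M$, $P_y=L_0$ for $y\in C$. The map $\Phi:C\to\Delta^\circ$ is a principal $K_L/M$-bundle.
The map $K\times_{K_L}C\to O$ is an open embedding with thin complement. If $y\in KC$ and $\Phi(y)$ is dominant, then $y\in C$.
\end{lem}
\begin{proof}
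We have $O^B=\{s_1\cdots s_m\neq0\}$ in $\overline O$, and $P$ is the common stabilizer of the lines $\C s_i$. Hence $K_\xi=K_L$ for $\xi\in\Delta^\circ$.
Write such a $\xi$ as a convex combination $\sum t_i\xi_i$ with all $t_i>0$. The function
$$[v]\mapsto\sum_i\frac{t_i}{n_i}\log\frac{|s_i(v)|^2}{(v,v)^{n_i}}$$
attains its maximum on $O^B$. Differentiating along $\mf b$, we find $\Phi=\xi$ at a maximum point. So $\Phi(C)=\Delta^\circ$.

Let $C'\subset O$ be the preimage of the open wall of the Weyl chamber containing $\Delta^\circ$. This is the principal cross-section of
\cite[Theorem 3.1]{LMTW}. By that theorem, which holds for any connected Hamiltonian $K$-manifold, $C'$ is a connected symplectic submanifold
and $K\times_{K_L}C'$ is open and dense in $O$. The set $C$ is open in $C'$.
For $y\in C$ we have $K_y\subset K_L\cap P_y\subset M$. By Lemma \ref{slice}, $K_y$ also contains a conjugate of $M$. Hence $K_y=M$ and $P_y=L_0$.

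It follows that $M$ acts trivially on $C'$. The torus $K_L/M$ acts freely on an open subset $C''\supset C$ of $C'$, whose complement is a
locally finite union of proper symplectic submanifolds. The map $\Phi$ induces a submersion of $C''/K_L$ to the affine span of $\Delta$.
This submersion is injective over rational points, so it is an open embedding into $\Delta^\circ$. Since $\Phi(C)=\Delta^\circ$, we get $C=C''$.

It remains to prove thinness. Let $D$ be a small ball in the slice to the $K$-orbit at a point $y\in O$. The manifold
$K\times_{K_y^\circ}D$ covers a neighborhood of $Ky$, so it is Hamiltonian. Its principal cross-section is connected, and stays connected
after removing the preimage of $C'\setminus C$. Hence the preimage of $KC$ is connected, and so is $D\cap KC$, because $K_y^\circ$ is connected.
\end{proof}

Let $\mf h$ be an algebraic spherical subalgebra and $Y\cong G/N$ its orbit in the Grassmannian. We apply Lemma \ref{cross} to the Pl\"ucker embedding,
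using the Hermitian product that comes from a $K$- and $\theta$-invariant scalar product on $\mf k$.
Then $\Phi(\sigma y)=\Phi(y)$ whenever $\Phi(y)$ is dominant.
The points of $Y$ are subalgebras, and $Y^B$ consists of those $y$ with $y+\mf b=\mf g$.
For $y\in Y^B$ let $E_\alpha(y)\subset P_\alpha/B$ be the set of points fixed by $y\cap\mf p_\alpha$.
It does not contain the base point $o$, so it has at most two elements.

\begin{lem}\label{sheet}
We have $\sigma(Y)=Y$. There is a connected component $S$ of the fixed point set $C^\sigma$ such that
$\Phi:S\to\Delta^\circ$ is a diffeomorphism and, for all $y\in S$ and all $\alpha$, the points of $E_\alpha(y)$ are fixed by $\sigma$.
\end{lem}
\begin{proof}
Let $H$ be the connected subgroup with Lie algebra $\mf h$. The complex conjugate of $G/H$, with the action twisted by $\sigma$,
has the same weight lattice, valuation cone and colors as $G/H$. By (S4), there is a $\sigma$-equivariant antiholomorphic bijection
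of $G/H$ preserving each color. Passing to isotropy algebras, we see that $\sigma$ preserves $Y$ and each color of $Y$.

Hence $\sigma$ preserves the fibers of $C\to\Delta^\circ$. If $\sigma(y)=t^2y$ with $t\in T_c$, then $ty$ is fixed by $\sigma$.
So $C^\sigma\to\Delta^\circ$ is a finite covering, and it is trivial because $\Delta^\circ$ is convex.

For $y\in C^\sigma$ the set $E_\alpha(y)$ is $\sigma$-stable, so we need only consider those $\alpha$ for which it has two points.
Then $y\cap\mf p_\alpha$ induces a Cartan subalgebra, and so does $\mf n_{\mf g}(y)\cap\mf p_\alpha$. Thus (S3) applies to $Y$.
If $\alpha$ is a spherical root, the two points correspond to two different colors, and so $\sigma$ fixes both points.

Suppose that $2\alpha$ is a spherical root. Let $q^\pm$ be the two points, in a real affine coordinate on $P_\alpha/B\setminus\{o\}$.
Then $\delta_\alpha=(q^+-q^-)^2$ is a nowhere vanishing $B$-eigenfunction on $Y^B$ of weight $\pm2\alpha$. It is real on $C^\sigma$,
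and $q^\pm$ are real where $\delta_\alpha>0$. The character group of $K_L/M$ is the weight lattice of $Y$, and by (S2) these roots $2\alpha$ are part of a basis.
The elements of order two in $K_L/M$ preserve $C^\sigma$, and they change the signs of the $\delta_\alpha$ independently.
So all $\delta_\alpha$ are positive on some component of $C^\sigma$.
\end{proof}

\section{Generic orbits and holonomy}

A holomorphic $K$-action on $X$ extends to a local holomorphic $G$-action. If $\mu$ is antiholomorphic and $\theta$-equivariant, then
$\mu(gx)=\sigma(g)\mu(x)$ for $g$ near $1$, because $K$ is maximally totally real in $G$. In particular, $\mf g_{\mu(x)}=\sigma(\mf g_x)$.

In this section and the next, $X$ is spherical and $\mf g_x$ is algebraic for generic $x$. Let $X^1$ be the set where $\mf g$ spans the tangent space.
It is a connected manifold with analytic complement. The algebras $\mf g_z$, $z\in X^1$, lie in one orbit $Y$ as above, and
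$$\gamma:X^1\to Y,\qquad \gamma(z)=\mf g_z,$$
is an equivariant submersion. Put $C_X=\gamma^{-1}(C)$ and $X^\circ=KC_X=K\times_{K_L}C_X$.
By Lemma \ref{cross}, the complement of $X^\circ$ is thin in $X$. Hence $X^\circ$ and $C_X$ are connected.

Let $z\in C_X$, $\mf h=\mf g_z$ and $\mf n=\mf n_{\mf g}(\mf h)$. There is an exact sequence
\begin{equation}\label{seq}
0\to\mf n/\mf h\to T_zC_X\to T_{\gamma(z)}C\to0 .
\end{equation}
We have $\mf n=\mf h+(\mf n\cap\mf b)$ and $\mf n\cap\mf p=\mf l_0$. Also $[\mf l,\mf l]\subset\mf h$, since $\mf n/\mf h$ is abelian. Therefore
$\mf n/\mf h=(\mf t\cap\mf n)/\mf t_0$, where $\mf t_0=\mf t\cap\mf h$ is algebraic, and $[K_L,K_L]\subset K_z\subset M$.
By (S2), $K_z$ acts trivially on both ends of \eqref{seq}. Being compact, it fixes a neighborhood of $z$ in $C_X$.
So $K_z$ does not depend on $z\in C_X$, and
$$C_X\to C_X/K_L=X^\circ/K$$
is a principal bundle whose group is the torus $T_X=K_L/K_z$.

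At every point where $\mf b$ spans the tangent space, the projection $\mf b\to\mf t/\mf t_0$ factors through that tangent space.
This defines a $T_c$-invariant holomorphic $1$-form $\omega$ with values in $\mf t/\mf t_0=\mf t_X\oplus i\mf t_X$.
It is closed, because it is constant on the fields from $\mf b$ and vanishes on their brackets.
The $\mf t_X$-component $\vartheta$ of $\omega$, restricted to $C_X$, is thus a flat connection. We denote its holonomy by
$$\hol:\pi_1(X^\circ/K)\to T_X .$$
Any $\sigma$-equivariant antiholomorphic map takes $\omega$ to $\sigma\omega$, and hence $\vartheta$ to $-\vartheta$.

If $z\in X^1$ and $\sigma(\mf g_z)=\mf g_z$, then the formula $\nu_z(gz)=\sigma(g)z$, for $g$ near $1$, defines a germ of an antiholomorphic involution at $z$.

\begin{prop}\label{generic}
The manifold $X^\circ$ has an admissible involution if and only if $\hol^2=1$. In that case there are an admissible involution $\mu$ and a subset
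$\Sigma\subset\gamma^{-1}(S)$, meeting every $K$-orbit in $X^\circ$, such that $\mu=\nu_z$ near each $z\in\Sigma$.
\end{prop}
\begin{proof}
Let $\mu$ be admissible. Since $\gamma\mu=\sigma\gamma$, it preserves $C_X$. There it covers the identity of the base, preserves horizontal paths
and inverts the action of $T_X$. If a horizontal lift of a loop runs from $z$ to $tz$, then its image is a horizontal lift of the same loop running
from $\mu(z)$ to $t^{-1}\mu(z)$. Hence $t=t^{-1}$.

Conversely, let $z\in\gamma^{-1}(S)$. The germ $\nu_z$ preserves $C_X$. Since $\sigma=-1$ on $\mf t_c$ and $\sigma=1$ on $i\mf t_c$, the sequence
\eqref{seq} shows that the $(-1)$-eigenspace of $\nu_z$ in $T_zC_X$ is exactly the tangent space to $T_Xz$.
So the fixed points of $\nu_z$ in $C_X$ form a local section of the bundle. This section lies over $S$, and it is horizontal because $\nu_z^*\vartheta=-\vartheta$.
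It follows that the horizontal leaf $\Sigma$ through $z$ lies entirely over $S$. It is a covering of $X^\circ/K$.

Suppose that $\hol^2=1$, and put $\mu(kz)=\theta(k)z$ for $k\in K$, $z\in\Sigma$.
If both $z$ and $kz$ are in $\Sigma$, then $k\in K_L$ and the image of $k$ in $T_X$ is a value of $\hol$. Thus $\theta(k)z=k^{-1}z=kz$, so $\mu$ is well defined.
It coincides with $\nu_z$ near each $z\in\Sigma$, and it is therefore admissible.
\end{proof}

\section{Local algebraic models}

By a {\it model} we mean a normal affine variety $V$ on which $B$ acts with finitely many orbits, together with a $B$-equivariant action of $\mf g$ by algebraic vector fields
extending the action of $\mf b$. The latter action need not integrate to $G$, even birationally.

\begin{lem}\label{model}
Let $x\in X$ be a point such that $\mf g_x$ is algebraic and $\mf g_x+\mf b=\mf g$. Then the germ $(X,x)$ is $\mf g$-equivariantly isomorphic to a germ $(V,v)$ of a model.
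\end{lem}
\begin{proof}
The points that can be reached from $x$ by the local $G$-action form a connected complex manifold containing $Kx$. Those with $\mf g_{x'}+\mf b=\mf g$ form
the complement of a proper analytic subset. So any two of them are joined by a chain of local $B$-translations. Since $B$ acts on models,
it suffices to treat one such point.

In this proof $P$, $L$, $L_0$ refer to the quotient of $G$ by the connected subgroup with Lie algebra $\mf g_x$.
By Lemma \ref{slice} we may assume that $\mf g_x\cap\mf p=\mf l_0$. Let $I=(K_L)_x$. Its complexification $I^{\C}\subset L$ has Lie algebra $\mf l_0$.
Choose $\mf a$ as in Lemma \ref{slice}, so that $\mf g\cdot x\cong\mf p_u\oplus\mf a$.
Embed $(X,x)$ in its Zariski tangent space $I$-equivariantly, and let $F$ be its intersection with an $I$-stable linear complement to $\mf g\cdot x$.
By Rossi's theorem \cite{R}, the map
$$\mf p_u\times\mf a\times F\to X,\qquad(\zeta,\eta,s)\mapsto\exp\zeta\,\exp\eta\cdot s,$$
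is an isomorphism of germs. Thus $F$ is normal, and $\mf b\cap\mf l_0$ spans its tangent space at generic points.

Let $R$ be the algebra of $I$-finite elements of $\mathcal O_{F,x}$. The quotient of two highest weight vectors of the same weight is annihilated
by $\mf b\cap\mf l_0$, hence constant. So $R$ is multiplicity free under $I^\circ$.
By Krull's theorem, each isotypic component of $R$ injects into $\mathcal O_{F,x}/\mf m^k$ for large $k$. The polynomials in the linear coordinates
surject onto this quotient, so they exhaust $R$. In particular $R$ is finitely generated. The completions of $R$ and of $\mathcal O_{F,x}$ are both equal to the product of the isotypic
components of $R$. Hence $F$ is the germ of $\operatorname{Spec}R$ at the origin. The origin is the only closed $I^{\C}$-orbit, so $\operatorname{Spec}R$ is normal.

Put $V=P\times_{I^{\C}}\operatorname{Spec}R$ and $v=[1,0]$. This is the product of $P_u$ and an affine spherical $L$-variety, so $B$ has finitely many orbits in $V$.
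We have an isomorphism $(X,x)\cong(V,v)$ commuting with $\mf p$ and $I$, and we use it to transfer the action of $\mf g$.

Let $W\subset\C[V]$ be a finite-dimensional $P$-submodule. The map $\mf g\otimes W\to\mathcal O_{V,v}$, $\xi\otimes f\mapsto\xi f$, commutes with $\mf p$ and $I$.
Followed by restriction to $F$, it takes values in $R$. By Frobenius reciprocity there is a $P$-map $\mf g\otimes W\to\C[V]$ with the same restriction to $F$.
The two maps coincide, because both commute with $\mf p$. So $\mf g$ acts on $\C[V]$ by derivations, and it does so $P$-equivariantly.
\end{proof}

From now on $P$ and $L$ again refer to $Y$.

\begin{lem}\label{real}
Let $V$ be a model as in Lemma \ref{model}, and let $z$ be a point of its open $B$-orbit $V^B$ with $\mf g_z\in S$. Then $\nu_z$ extends to an antiholomorphic involution of $V$.
Every sequence of involutions obtained in this way has a subsequence converging uniformly on compact sets.
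\end{lem}
\begin{proof}
The map $c\circ\gamma$ identifies $V^B$ with $P_u\times Z$, where $Z$ is its fiber over $\lambda$. The group $B\cap L$ acts on $Z$ transitively through $T$,
so $T$-eigenfunctions give coordinates $Z\cong(\C^*)^r$. Write $z=(u_0,\zeta_0)$. Then $\sigma(u_0)=u_0$, since $\sigma(\mf g_z)=\mf g_z$. Define
\begin{equation}\label{nu}
\nu(u,\zeta)=(\sigma(u),\,t\bar\zeta),\qquad t=\zeta_0/\bar\zeta_0\in(S^1)^r .
\end{equation}
This involution of $V^B$ satisfies $\nu(bz)=\sigma(b)z$ for $b\in B$, so it extends $\nu_z$.
We must show that $f\mapsto\overline{f\circ\nu}$ preserves $\C[V]\subset\C[V^B]$. Since $V$ is normal, it is enough to show that this map preserves the order
along each prime divisor $D\subset V\setminus V^B$. Let $D^B$ be the open $B$-orbit of $D$.

{\it Case 1: $\mf g$ is tangent to $D$.} The rational map $\gamma$ from $V$ to $\overline Y$ is regular on $D^B$. The image $\gamma(D^B)$ is a $B$-orbit to which $\mf g$ is tangent, so it is open in its $G$-orbit.
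By (S5), its points $\mf w$ satisfy $\mf w+\mf b=\mf g$. Hence $c\circ\gamma$ is regular on the open set $V^B\cup D^B$.
It identifies this set with $P_u\times Z'$, where $Z'\supset Z$ is a toric variety. Therefore the order along $D$ of a sum
$\sum_\chi f_\chi(u)\zeta^\chi$ is the least order of the monomials $\zeta^\chi$ that occur in it. By \eqref{nu}, this order is preserved.

{\it Case 2: $\mf g$ is not tangent to $D$.} As the $\mf p_\alpha$ generate $\mf g$, one of them spans the tangent space of $V$ at a point $d\in D^B$. Put $\mf h=\mf g_z$, $E=E_\alpha(\mf h)$ and
$$\mathcal P=\{p\in P_\alpha:\ \Ad(p)\mf h+\mf b=\mf g\}=\{p\in P_\alpha:\ p^{-1}o\notin E\}.$$
This is a principal $B$-bundle over $\mathbb P_1\setminus E$. Consider the germ $j(p)=pz$ at $p=1$. It can be continued along every path in $\mathcal P$, with values in $V^B$.
Indeed, such a path can be written as $b(s)h(s)$, with paths starting at $1$ in $B$ and in the connected group with Lie algebra $\mf h$, and the continuation is $b(s)z$.

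Choose $p_0\in P_\alpha$ near $1$ with $p_0d\in V^B$, and write $z=bp_0d$ with $b\in B$. Continuing $j$ along a path in $B$ from $1$ to $b^{-1}$, we obtain the branch
$p\mapsto(pbp_0)d$. This branch is holomorphic on a connected neighborhood of $p_1=(bp_0)^{-1}$ containing $b^{-1}$. It is a submersion at $p_1$, and it sends $p_1$ to $d$.
Thus $p_1^{-1}o\in E$, and near $p_1$ the preimage of $D$ is the divisor $Bp_1$.

Since $E$ has at most two points, $\pi_1(\mathcal P)$ is generated by the loops in $B$ and by one loop around $Bp_1$. The former do not change $j$, because $B$ acts on $V$.
The latter does not change $j$ either, if we approach $Bp_1$ along the path just described. So $j$ is single-valued and $B$-equivariant on $\mathcal P$,
and the order of $f\in\C[V^B]$ along $D$ equals the order of $f\circ j$ along $Bp_1$.
We have $\nu\circ j=j\circ\sigma$ near $1$, hence on $\mathcal P$. By Lemma \ref{sheet}, $\sigma$ fixes the point $p_1^{-1}o$, so it preserves $Bp_1$. Again the order is preserved.

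Finally, the involutions \eqref{nu} differ only in the parameter $t$, which lies in a compact set. For $f\in\C[V]$, the functions $\overline{f\circ\nu}$ all lie in one finite-dimensional
subspace of $\C[V]$ and depend continuously on $t$. This proves the last assertion.
\end{proof}

\section{Normal spaces}

\begin{prop}\label{extend}
Let $X$ be spherical, with all $\mf g_x$ algebraic and $\hol^2=1$. Then the involution $\mu$ of Proposition \ref{generic} extends to an admissible involution of $X$
having a fixed point on every $K$-orbit.
\end{prop}
\begin{proof}
Fix $x_0\in X$. Choose points of $X^1$ which converge to $x_0$ and whose isotropy algebras converge to some $\mf w_0\in\overline Y$. By (S5), the orbit $O=G\mf w_0$ is spherical.
Let $C_O\subset O$ be the set provided by Lemma \ref{cross}. There are elements $g\in G$, arbitrarily close to $1$, with $g\mf w_0\in KC_O$. Fix one of them.

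Apply $g$ to our sequence, perturb it into $X^\circ$, move its terms into $\Sigma$ by elements of $K$, and pass to a subsequence. We obtain points $z_n\in\Sigma$ with
$$z_n\to x\in Kgx_0,\qquad\gamma(z_n)\to\mf w\in KC_O .$$
The value $\Phi(\mf w)$ is dominant, being a limit of dominant values. So $\mf w\in C_O\subset O^B$, and $\mf w+\mf b=\mf g$ by (S5).
As $\mf w\subset\mf g_x$, Lemma \ref{model} applies to $x$. We use it to identify a neighborhood $\Omega$ of $x$ with a neighborhood of $v$ in a model $V$.

For large $n$, Lemma \ref{real} extends $\nu_{z_n}$ to an involution $\nu_n$ of $V$. We may assume that the $\nu_n$ converge. Their limit fixes $v$, because $\nu_n(z_n)=z_n\to v$.
Hence there are a connected neighborhood $\Omega'\subset\Omega$ of $x$ and an index $n$ with $z_n\in\Omega'$ and $\nu_n(\Omega')\subset\Omega$.
Now $\mu=\nu_n$ near $z_n$, and $\Omega'\cap X^\circ$ is connected. So $\nu_n$ extends $\mu$ to $\Omega'$. By equivariance, $\mu$ also extends to a neighborhood of $gx_0$.

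To get back to $x_0$, recall that $\mu$ preserves $K$-orbits. So there is a small ball $\mathcal U\subset G$ around $1$, independent of the choice of $g$, such that $g'z$ and $\sigma(g')\mu(z)$ are defined for
all $g'\in\mathcal U$ and all $z\in X^\circ$ near $x_0$. For fixed $z$, the set of $g'\in\mathcal U$ with $g'z\in X^\circ$ has thin complement. On this connected set the
identity $\mu(g'z)=\sigma(g')\mu(z)$ holds by analytic continuation. Thus, if $g$ was chosen close enough to $1$, the map $z\mapsto\sigma(g)^{-1}\mu(gz)$ extends $\mu$ to a neighborhood of $x_0$.

The local extensions agree because $X^\circ$ is dense. By continuity and compactness of $K$, the resulting map is an admissible involution with a fixed point on every orbit.
\end{proof}

\begin{lem}\label{necessary}
Let $X$ be a connected normal space with an admissible involution $\mu$. Suppose that $\mf g_x$ is algebraic for all $x$ in a nonempty open set.
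Then $X$ is spherical and all $\mf g_x$ are algebraic.
\end{lem}
\begin{proof}
Take a smooth point $z$ on a principal $K$-orbit, with $\mf g_z$ algebraic, and write $\mu(z)=kz$ with $k\in K$. The map $k^{-1}\mu$ fixes $z$ and preserves all orbits, so its differential
is the identity on $T_zX/\mf k\cdot z$. On the complex quotient $T_zX/\mf g\cdot z$ it is therefore both antilinear and the identity. Hence $\mf g\cdot z=T_zX$.

Let $H$ be the algebraic group generated by $K_z$ and by the connected group with Lie algebra $\mf g_z$. Then $\sigma(H)=kHk^{-1}$ and $\theta(k)k\in H$.
So $\mu'(gH)=\sigma(g)kH$ is an involution of $G/H$. The map $gz\mapsto gH$ extends to a $K$-equivariant local biholomorphism near $Kz$, which carries $\mu$ to $\mu'$.
Thus $\mu'$ preserves the $K$-orbits in an open set. It preserves all of them, because they are separated by real analytic invariant functions.

Let $\mathcal L$ be a very ample $G$-line bundle on $G/H$ with a $K$-invariant metric. Then $\mathcal M=\mathcal L\otimes\overline{\mu'^*\mathcal L}$ is also very ample.
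Interchanging the factors lifts $\mu'$ to a norm-preserving antiholomorphic involution of the total space of $\mathcal M^{-1}$. This space therefore satisfies (FT) for $K\times S^1$.
By \cite{FT}, all modules $H^0(G/H,\mathcal M^n)$ are multiplicity free. Every $B$-invariant rational function is a quotient of two $B$-eigensections of the same weight in one of these modules, so it is constant.
Hence $G/H$ and $X$ are spherical.

Now let $x\in X$ be arbitrary and put $\mf s=\mf g_x$. By (S5), $\mf s$ contains an algebraic spherical subalgebra $\mf w$. So the orbit of $\mf s$ in the Grassmannian is spherical.
In the rest of the proof, $P$, $L$ and $C$ refer to this orbit. Moving $x$ by the local $G$-action and by $K$, we may assume that $\mf s\in C$.
The point $\sigma(\mf s)=\mf g_{\mu(x)}$ lies in $K\mf s$ and has the same moment as $\mf s$. Hence $\sigma(\mf s)=t^2\mf s$ with $t\in T_c$. Replacing $x$ by $tx$, we get $\sigma(\mf s)=\mf s$.

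Let $N_1=N_G(\mf s)$. The set $BN_1$ is open in $G$, so we can replace $\mf w$ by an $N_1$-conjugate satisfying $\mf w+\mf b=\mf g$. Then $\mf s=\mf w+(\mf s\cap\mf b)$.
The algebra $\mf n_1/\mf s$ is a quotient of $\mf n_1\cap\mf b$, hence solvable. Since $\mf n_1\cap\mf p=\mf l_0$, it follows that $[\mf l,\mf l]\subset\mf s$ and
$$\mf s\cap\mf b=(\mf b_u\cap\mf l)\oplus(\mf s\cap\mf t).$$
The space $\mf s\cap\mf t$ is $\sigma$-stable, so it is the complexification of $\mf s\cap\mf t_c$. The latter is the Lie algebra of the closed subgroup $(T_c)_x$.
Thus $\mf s$ is a sum of algebraic subalgebras, and so it is algebraic.
\end{proof}

\begin{theorem}\label{thm:normal}
Let a connected compact Lie group $K$ act holomorphically on a connected normal complex space $X$. Assume that $\mf g_x$ is algebraic for all $x$ in a nonempty open set.
Then $X$ has an admissible involution if and only if

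{\rm(a)} $X$ is spherical,

{\rm(b)} $\mf g_x$ is algebraic for every $x\in X$, and

{\rm(c)} $\hol^2=1$.

\noindent
In that case the involution can be chosen to have a fixed point on every $K$-orbit.
\end{theorem}
\begin{proof}
Lemma \ref{necessary} and Proposition \ref{generic} give necessity. Proposition \ref{extend} gives the rest.
\end{proof}

\begin{cor}\label{cor}
Let $X$ be a spherical space with all $\mf g_x$ algebraic. Suppose that $X^1$ is $K$-equivariantly isomorphic to a domain in an algebraic homogeneous space $G/H$.
Then $X$ has an admissible involution with a fixed point on every orbit. This applies, in particular, to every $K$-invariant domain in a spherical variety.
\end{cor}
\begin{proof}
The flat bundle of $X$ is a restriction of that of $G/H$, so it suffices to show that $\hol=1$ for $X=G/H$. In this case $\gamma$ is a principal $N/H$-bundle.
We have $N=HL_0$ at the points of $C_X$, so $M$ maps onto the maximal compact subgroup of the diagonalizable group $N/H$.
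Hence $X^\circ/K=\gamma^{-1}(S)/M$ is a bundle over $\Delta^\circ$ whose fiber is a Euclidean space. It is therefore simply connected.
\end{proof}

\section{Holomorphically separable spaces}

Theorem \ref{thm:normal} does not apply to non-normal spaces, and Section 7 shows that it fails for them. In the separable case the global functions make up for this.

\begin{theorem}\label{thm:sep}
Let a compact Lie group $K$ act holomorphically on a holomorphically separable irreducible reduced complex space $X$. Then $\mathcal O(X)$ is multiplicity free if and only if {\rm(FT)} holds.
If $K$ is connected, the involution can then be chosen admissible, with a fixed point on every orbit.
\end{theorem}
\begin{proof}
For the sufficiency of (FT), see \cite{FT} and \cite[\S3]{AP}. Assume that $\mathcal O(X)$ is multiplicity free.
By Frobenius reciprocity, the multiplicities for $K^\circ$ are at most $[K:K^\circ]$. If $f_1,f_2$ were independent highest weight vectors of the same weight, then the products $f_1^if_2^{n-i}$
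would give unbounded multiplicities. So $\mathcal O(X)$ is multiplicity free for $K^\circ$, and we may assume that $K$ is connected.

{\it Step 1: construction of $\mu$.} The $K$-finite functions form a multiplicity free rational $G$-algebra $R$. It is dense in $\mathcal O(X)$, so it separates points.
The highest weights of $R$ generate a finitely generated group. Hence some finitely generated $G$-subalgebra $R_1$ has the same field of fractions as $R$.
Let $G/H$ be the open orbit in $\operatorname{Spec}R_1$. It is spherical, and $R\subset\C[G/H]$.

Take the involution $\mu$ of $G/H$ given by Corollary \ref{cor}. It is $\sigma$-equivariant, so $f\mapsto\overline{f\circ\mu}$ acts on $\C[G/H]$ and preserves the weights of $B$-eigenfunctions.
It therefore preserves every $G$-submodule. Thus $\mu$ acts on $A=\operatorname{Spec}R'$ for each finitely generated $G$-subalgebra $R'$ with $R_1\subset R'\subset R$.
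Since $G/H$ is dense in $A$, this involution preserves every $K$-orbit in $A$ and has a fixed point on it.

Let $U\subset X$ be a compact invariant set. Decreasing families of analytic subsets of $X\times X$ are stationary near $U\times U$. So the natural map $\varphi:X\to A$ is injective on $U$ once $R'$ is large enough.
The maps $\varphi^{-1}\mu\varphi:U\to U$ are compatible as $U$ and $R'$ grow. They define a continuous $\theta$-equivariant involution $\mu$ of $X$, which preserves every orbit and has a fixed point on it.
It remains to prove that $\mu$ is antiholomorphic near one point of each orbit.

{\it Step 2: reduction to a slice.} Fix $x\in X$, and choose $R'$ so that $\varphi$ is injective near $Kx$. The image of $\varphi$ is Zariski dense and locally $G$-invariant, so $\dim X=\dim A$.
Put $y=\varphi(x)$ and $O=Gy$, and let $P$, $L$, $L_0$, $M$ refer to $O$. Choose a $B$-eigenfunction $f\in R'$ with $\overline O\cap\{f\ne0\}=O^B$.
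Then $P$ is the stabilizer of $\C f$. By the local structure theorem \cite{BLV},
$$\{f\neq0\}\cong P_u\times Z,\qquad Z=\{a\in A:\ f(a)\neq0,\ (\xi f)(a)=0\text{ for }\xi\in\mf p_u^-\}.$$
The variety $Z$ is irreducible, affine and $\mu$-stable, and $B\cap L$ has an open orbit in it. It contains the closed $L$-orbit $Z\cap O\cong L/L_0$.

A point where $|f|$ is maximal on $Ky$ lies in $Z$, by the argument of Lemma \ref{slice}. On the torus $Z\cap O$, the involution has the form $\zeta\mapsto t\bar\zeta$ with $|t|=1$,
so it has a fixed point on every $T_c$-orbit. After moving $x$ within $Kx$, we may thus assume that $y\in Z$ and $\mu(y)=y$.

The characters of $L/L_0$ extend uniquely to $L$-eigenfunctions on $Z$. These give a retraction $Z\to Z\cap O$ commuting with $L$ and $\mu$. Let $F$ be its fiber over $y$, so that $Z=L\times_{L_0}F$.
With $\mf a$ as in Lemma \ref{slice}, the local action identifies $(A,y)$ with $(\mf p_u\oplus\mf a)\times F$. It likewise identifies $(X,x)$ with $(\mf p_u\oplus\mf a)\times F_X$, where $F_X=\varphi^{-1}(F)$.
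In these coordinates $\mu$ acts by $\sigma$ on the first factor. So it suffices to show that $\mu$ is antiholomorphic on the germ $(F_X,x)$. Note that $M$ acts on this germ.

{\it Step 3: multiplicity one in the local ring.} The map $\varphi:(F_X,x)\to(F,y)$ is injective, and both germs are reduced and of the same pure dimension.
So it maps each branch of $F_X$ bimeromorphically onto a branch of $F$, and different branches onto different ones.
Hence the ring $\mathcal W$ of weakly holomorphic germs on $(F_X,x)$ is a quotient of the corresponding ring for $(F,y)$, and the involution $\psi\mapsto\overline{\psi\circ\mu}$ acts on $\mathcal W$.

Let $\mf m$ be the maximal ideal of $\mathcal O_{F,y}$ and $\tilde F$ the normalization of $F$. The $M$-module $\mathcal W/\mf m^k\mathcal W$ is a quotient of $\C[\tilde F]$.
The latter is multiplicity free, since the $L$-module induced from it is the coordinate ring of the normalization of $Z$.
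As $M\supset[K_L,K_L]$, every irreducible $M$-module extends to $K_L$. It is therefore isomorphic to its complex conjugate twisted by $\theta$.
It follows that our involution preserves every $M$-submodule of $\mathcal W/\mf m^k\mathcal W$. In particular, it preserves $\mathcal O_{F_X,x}+\mf m^k\mathcal W$ for all $k$.
By Krull's theorem it preserves $\mathcal O_{F_X,x}$, which means that $\mu$ is antiholomorphic on $(F_X,x)$.
\end{proof}

\section{Spaces without admissible involutions: examples}

A complex space is {\it holomorphically spreadable} if each point is isolated in a fiber of some holomorphic map to $\C^n$.
This property cannot replace separability in Theorem \ref{thm:sep}.

\begin{prop}\label{example}
There is a connected complex surface $X$ with a free holomorphic action of $K=(S^1)^2$ such that $X$ is a three-sheeted unramified covering of a Reinhardt domain,
$\mathcal O(X)$ is multiplicity free, and {\rm(FT)} fails.
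\end{prop}
\begin{proof}
Let $\Omega=\{x\in\R^2:1<|x|<2\}$, with universal covering $\tilde\Omega$, and let $a\in K$. Put $X=(\tilde\Omega\times K)/\Z$, where the generator acts by a generating deck transformation on $\tilde\Omega$ and by
multiplication by $a$ on $K$. If $e^{iy_1},e^{iy_2}$ are the coordinates on $K$, then $w_j=x_j+iy_j$ are local holomorphic coordinates on $X$.
The surface $X$ is spherical and all its isotropy algebras are zero. Two eigenfunctions of the same weight have constant quotient, so $\mathcal O(X)$ is multiplicity free.
Here $X^\circ/K=\Omega$ and $\vartheta=dy$, so the holonomy is generated by $a$.

Take $a=(e^{2\pi i/3},1)$. Then $(e^{3w_1},e^{w_2})$ is a three-sheeted covering of a Reinhardt domain. If $\mu$ is antiholomorphic and preserves the orbits, then
locally $\mu(w)-\bar w$ is antiholomorphic with zero real part, hence constant. So any involution as in (FT) is admissible. Since $a^2\neq1$, Proposition \ref{generic} shows that there is none.
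\end{proof}

\medskip\noindent
{\it Remark 1.} Condition (b) of Theorem \ref{thm:normal} does not follow from (a) and (c). Let $K=\R^2/\Z^2$ act on $X=\C/(\Z+i\Z)\times\C$ by
$$(s_1,s_2)\cdot(z,w)=(z+s_1+is_2,\ e^{2\pi is_1}w).$$
The set $X^1=\{w\ne0\}$ is the quotient of $G=\C^2/\Z^2$ by the subgroup generated by $(0,i)$, so the holonomy is trivial.
Along $\{w=0\}$ the isotropy algebra is a complex line meeting $\mf k$ trivially, and it is not algebraic.

\medskip\noindent
{\it Remark 2.} Normality cannot be dropped from Theorem \ref{thm:normal}. Let $(S^1)^2$ act on $\mathbb P_1\times\C^*$ in the standard way, and glue $(0,w)$ to $(\infty,aw)$, where $a\in\C^*$.
All isotropy algebras of the resulting space are algebraic, and its holonomy is trivial. The admissible involutions of the open orbit are $(z,w)\mapsto(t_1\bar z,t_2\bar w)$ with $|t_1|=|t_2|=1$.
They respect the gluing only if $a$ is real.

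\begin{thebibliography}{LMTW}
\bibitem[A]{A} D.~Akhiezer, Spherical Stein manifolds and the Weyl involution, Ann. Inst. Fourier 59 (2009), 1029--1041.
\bibitem[AC]{AC} D.~Akhiezer, S.~Cupit-Foutou, On the canonical real structure on wonderful varieties, J. Reine Angew. Math. 693 (2014), 231--244.
\bibitem[AH]{AH} D.~Akhiezer, P.~Heinzner, Spherical Stein spaces, Manuscripta Math. 114 (2004), 327--334.
\bibitem[AP]{AP} D.~Akhiezer, A.~P\"uttmann, Antiholomorphic involutions of spherical complex spaces, Proc. Amer. Math. Soc. 136 (2008), 1649--1657.
\bibitem[Bo]{Bo} M.~Borovoi, Equivariant models of spherical varieties, with an appendix by G.~Gagliardi, Transform. Groups 25 (2020), 391--439; arXiv:1710.02471.
\bibitem[BG]{BG} M.~Borovoi, G.~Gagliardi, Existence of equivariant models of spherical varieties and other $G$-varieties, Int. Math. Res. Not. (2022); arXiv:1810.08960.
\bibitem[Br1]{Br1} M.~Brion, Sur l'image de l'application moment, Lecture Notes in Math. 1296, Springer, 1987, 177--192.
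\bibitem[Br2]{Br2} M.~Brion, Vers une g\'en\'eralisation des espaces sym\'etriques, J. Algebra 134 (1990), 115--143.
\bibitem[BLV]{BLV} M.~Brion, D.~Luna, Th.~Vust, Espaces homog\`enes sph\'eriques, Invent. Math. 84 (1986), 617--632.
\bibitem[BP]{BP} M.~Brion, F.~Pauer, Valuations des espaces homog\`enes sph\'eriques, Comment. Math. Helv. 62 (1987), 265--285.
\bibitem[FT]{FT} J.~Faraut, E.~G.~F.~Thomas, Invariant Hilbert spaces of holomorphic functions, J. Lie Theory 9 (1999), 383--402.
\bibitem[Kn]{Kn} F.~Knop, Automorphisms, root systems, and compactifications of homogeneous varieties, J. Amer. Math. Soc. 9 (1996), 153--174.
\bibitem[Ko]{Ko} T.~Kobayashi, Multiplicity-free representations and visible actions on complex manifolds, Publ. Res. Inst. Math. Sci. 41 (2005), 497--549.
\bibitem[LMTW]{LMTW} E.~Lerman, E.~Meinrenken, S.~Tolman, C.~Woodward, Non-abelian convexity by symplectic cuts, Topology 37 (1998), 245--259.
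\bibitem[Lo]{Lo} I.~Losev, Uniqueness property for spherical homogeneous spaces, Duke Math. J. 147 (2009), 315--343.
\bibitem[Lu]{Lu} D.~Luna, Grosses cellules pour les vari\'et\'es sph\'eriques, in: Algebraic groups and Lie groups, Cambridge Univ. Press, 1997, 267--280.
\bibitem[R]{R} H.~Rossi, Vector fields on analytic spaces, Ann. of Math. 78 (1963), 455--467.
\bibitem[Ta]{Ta} Y.~Tanaka, Visible actions of compact Lie groups on complex spherical varieties, J. Differential Geom. 120 (2022), 375--388.
\bibitem[Ti]{Ti} D.~A.~Timashev, Homogeneous spaces and equivariant embeddings, Encyclopaedia Math. Sci. 138, Springer, 2011.
\end{thebibliography}
\end{document}
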